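\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\newtheorem{theorem}{}[section]
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\dd}{\hbox{-}}
\newcommand{\step}[2]{\par\bigskip\noindent\textit{(#1) #2}\par\bigskip\noindent\ignorespaces}

\begin{document}

\title{The counterexamples to the $H_6$-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a prime graph with no induced four-edge path, four-edge antipath or cycle of length five. The $H_6$-conjecture of Hayward and Nastos asserts that, unless $G$ is split, $G$ or its complement contains a certain six-vertex graph with two prescribed vertices simplicial and two others antisimplicial. Chudnovsky and Maceli found a twelve-vertex counterexample, and showed that three of the four conditions can always be met. We prove that their graph is the only obstruction: every counterexample contains it, with its simplicial and antisimplicial vertices preserved. We also characterize the counterexamples exactly, by a vertex partition that generalizes the partition of a split graph.
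\end{abstract}

\section{Introduction}

We consider only finite simple graphs. We write $\overline{G}$ for the complement of a graph $G$, and $G[X]$ for the subgraph induced by $X\subseteq V(G)$. A \textit{copy} of $H$ in $G$ is an induced subgraph isomorphic to $H$. If there is one, then $G$ \textit{contains} $H$, and otherwise $G$ is \textit{$H$-free}. We say that $X$ \textit{is an $H$} when $G[X]$ is a copy of $H$. The path and the cycle on $n$ vertices are denoted by $P_n$ and $C_n$, and $p_1\dd\cdots\dd p_n$ stands for an induced path with its vertices in this order. Let $\PP$ be the class of graphs that contain none of $P_5$, $\overline{P_5}$ and $C_5$. This class is closed under taking complements.

A vertex $v\notin X$ is \textit{complete} to $X$ if it is adjacent to all of $X$, \textit{anticomplete} to $X$ if it has no neighbor in $X$, and \textit{mixed} on $X$ otherwise. A set is complete (anticomplete) to $X$ if all its vertices are. A set $X$ with $1<|X|<|V(G)|$ on which no vertex is mixed is \textit{homogeneous}, and a graph with at least four vertices and no homogeneous set is \textit{prime}. For prime graphs, excluding $C_5$ costs almost nothing, as Fouquet \cite{F} showed:

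\begin{theorem}\label{fouquet}
Every prime $\{P_5,\overline{P_5}\}$-free graph other than $C_5$ belongs to $\PP$.
\end{theorem}

A graph is \textit{split} if its vertex set is the union of a clique and a stable set. We need the following theorem of F\"oldes and Hammer \cite{FH}:

\begin{theorem}\label{split}
The split graphs are exactly the $\{C_4,\overline{C_4},C_5\}$-free graphs.
\end{theorem}

A vertex is \textit{simplicial} if its neighbors form a clique, and \textit{antisimplicial} if its non-neighbors form a stable set. Let us call an induced subgraph $H$ of $G$ \textit{faithful} if every simplicial vertex of $H$ is simplicial in $G$, and every antisimplicial vertex of $H$ is antisimplicial in $G$.

The graph $H_6$ is obtained from $C_4$ by attaching a vertex of degree one to each of two adjacent vertices. Its simplicial vertices are the two of degree one, and its antisimplicial vertices are the two of degree three. It follows from a theorem of Ho\`ang and Reed \cite{HR} that a prime graph in $\PP$ that contains $C_4$ also contains $H_6$. In our terms, the conjecture of Hayward and Nastos (see \cite{N,CM}) reads:

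\begin{theorem}[The $H_6$-Conjecture]\label{conj}
Every prime graph in $\PP$ that is not split has a faithful copy of $H_6$ or $\overline{H_6}$.
\end{theorem}

Chudnovsky and Maceli \cite{CM} disproved \ref{conj} with a self-complementary graph that we call $F_{12}$ (see Figure 1). Its vertices are $x_i,x_i',y_i,z_i,z_i',w_i$ for $i=1,2$, and its edges are exactly the following:

\begin{itemize}
\item $x_i$ is adjacent to $x_i'$, and $w_i$ is adjacent to $z_i$,
\item $\{x_i,x_i'\}$ is complete to $\{z_i,z_i'\}$, and $\{z_1,z_1'\}$ is complete to $\{z_2,z_2'\}$, and
\item $y_i$ is adjacent to every other vertex except $x_i$ and $w_i$.
\end{itemize}

\noindent The simplicial vertices of $F_{12}$ are $w_1,w_2$, and its antisimplicial vertices are $y_1,y_2$. (The vertices $1,\dots,12$ of \cite[Figure 2]{CM} are $w_1$, $y_2$, $y_1$, $w_2$, $x_2$, $z_2$, $z_1$, $x_1$, $x_2'$, $z_2'$, $z_1'$, $x_1'$.) On the positive side, they proved:

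\begin{figure}
\begin{center}
\begin{tikzpicture}[v/.style={circle,fill=black,minimum size=5pt,inner sep=0pt}]
\node[v,label=left:$x_1$] (a) at (0,0) {};
\node[v,label=left:$x_1'$] (A) at (0,2) {};
\node[v,label=below left:$z_1$] (b) at (2,0) {};
\node[v,label=above:$z_1'$] (B) at (2,2) {};
\node[v,label=below right:$z_2$] (c) at (4,0) {};
\node[v,label=above:$z_2'$] (C) at (4,2) {};
\node[v,label=right:$x_2$] (d) at (6,0) {};
\node[v,label=right:$x_2'$] (D) at (6,2) {};
\node[v,label=left:$w_1$] (e) at (2,-1.4) {};
\node[v,label=right:$w_2$] (f) at (4,-1.4) {};
\draw (a)--(b)--(c)--(d)--(D)--(C)--(B)--(A)--(a);
\draw (a)--(B)--(c)--(D);
\draw (A)--(b)--(C)--(d);
\draw (b)--(e);
\draw (c)--(f);
\end{tikzpicture}
\end{center}
\caption{$F_{12}$ without $y_1,y_2$. The non-neighbors of $y_i$ are $x_i$ and $w_i$.}
\end{figure}

\begin{theorem}\label{weak}
Let $G\in\PP$ be prime and not split. Then one of $G,\overline{G}$ has a copy of $H_6$ in which both vertices of degree one are simplicial in that graph, and some vertex of degree three is antisimplicial in that graph.
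\end{theorem}

Chudnovsky, Maceli and Penev \cite{CMP} used \ref{weak} to obtain a decomposition theorem for $\PP$. The published proof of that theorem, by Chudnovsky, Esperet, Lemoine, Maceli, Maffray and Penev \cite{six}, does not use simplicial vertices. As far as we know, \ref{weak} has remained the best result toward \ref{conj}.

Our first theorem says that \ref{conj} becomes true once $F_{12}$ is added to the list:

\begin{theorem}\label{three}
Every prime graph in $\PP$ that is not split has a faithful copy of $H_6$, $\overline{H_6}$ or $F_{12}$.
\end{theorem}

None of the three graphs can be omitted, since each satisfies the hypothesis and has no faithful copy of the other two. Also, $\{w_1,z_1,y_1,w_2,x_1,z_1'\}$ is an $H_6$ in $F_{12}$, and so \ref{three} implies \ref{weak}.

While \ref{three} gives a necessary condition for \ref{conj} to fail, our second theorem gives a necessary and sufficient one. A set $X$ is \textit{connected} if $G[X]$ is connected, \textit{anticonnected} if $\overline{G}[X]$ is connected, and \textit{big} if $|X|\geq 2$. The \textit{components} (\textit{anticomponents}) of $X$ are its maximal non-empty connected (anticonnected) subsets. A partition $(L,R)$ of $V(G)$, with empty parts allowed, is \textit{locked} if

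\begin{itemize}
\item every big component of $L$ is complete to two non-adjacent vertices of $R$, and
\item every big anticomponent of $R$ is anticomplete to two adjacent vertices of $L$.
\end{itemize}

\noindent When $L$ is stable and $R$ is a clique, both conditions are vacuous. So split graphs have locked partitions, and the next result identifies the class that should replace them in \ref{conj}.

\begin{theorem}\label{exact}
For every prime graph $G\in\PP$, exactly one of the following holds:
\begin{itemize}
\item $G$ has a faithful copy of $H_6$ or $\overline{H_6}$, or
\item $G$ has a locked partition.
\end{itemize}
\end{theorem}

We also determine how much of \ref{weak} is true if we may not pass to the complement:

\begin{theorem}\label{oneside}
Every prime graph $G\in\PP$ that contains $C_4$ has a copy of $H_6$ in which both vertices of degree one are simplicial in $G$. There is such a graph $G$ in which no copy of $C_4$ contains an antisimplicial vertex.
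\end{theorem}

Finally, we show that counterexamples are plentiful:

\begin{theorem}\label{many}
There is an $n$-vertex counterexample to \ref{conj} if and only if $n\geq 12$, and $F_{12}$ is the only one with twelve vertices. Every prime graph in $\PP$ is an induced subgraph of a counterexample.
\end{theorem}

The plan of the paper is the following. In Section 2 we show how to find simplicial and antisimplicial vertices in prescribed positions, and deduce \ref{oneside}. Section 3 contains the proof of \ref{three}, and Section 4 that of \ref{exact}. In Section 5 we construct the graphs needed for \ref{many}.

\section{Locating Simplicial and Antisimplicial Vertices}

For non-empty $X\subseteq V(G)$, let $N(X)$, $C(X)$ and $M(X)$ be the sets of vertices outside $X$ that have a neighbor in $X$, are complete to $X$, and are anticomplete to $X$, respectively. We write $N(v)$ and $M(v)$ when $X=\{v\}$. An \textit{edge} (\textit{non-edge}) \textit{of $X$} is a set of two adjacent (non-adjacent) vertices of $X$.

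Prime graphs in $\PP$ are known to have both simplicial and antisimplicial vertices \cite{N,CM}. The main result of this section adds control over where they are:

\begin{theorem}\label{key}
Let $G\in\PP$ be prime, and let $W\subseteq V(G)$ be non-empty.
\begin{enumerate}
\item If $W$ is connected and $M(W)$ is not stable, then some antisimplicial vertex is complete to $W$ and mixed on an edge of $M(W)$.
\item If $W$ is anticonnected and $C(W)$ is not a clique, then some simplicial vertex is anticomplete to $W$ and mixed on a non-edge of $C(W)$.
\end{enumerate}
\end{theorem}

We start with two known observations; see \cite[2.3, 2.4]{CM} and \cite[3.4]{CMP}.

\begin{theorem}\label{mixed}
Let $G\in\PP$. A vertex mixed on a connected set is mixed on an edge of it, and no vertex is mixed on two disjoint connected sets that are anticomplete to each other. Likewise, no vertex is mixed on two disjoint anticonnected sets that are complete to each other.
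\end{theorem}

\begin{proof}
The first assertion is clear. A vertex mixed on two disjoint edges that are anticomplete to each other forms a $P_5$ with them, which gives the second. The third is the second applied to $\overline{G}$. This proves \ref{mixed}.
\end{proof}

\begin{theorem}\label{path}
Let $t\dd y\dd x'\dd x$ be a $P_4$ in a graph $G\in\PP$, and let $u\neq y$ be adjacent to $t$ and not to $y$. Then $u$ is adjacent to $x'$ and not to $x$.
\end{theorem}

\begin{proof}
The set $\{u,t,y,x',x\}$ is a $P_5$ if $u$ is adjacent to neither of $x,x'$, a $C_5$ if $u$ is adjacent to $x$ only, and a $\overline{P_5}$ if $u$ is adjacent to both. This proves \ref{path}.
\end{proof}

\begin{proof}[Proof of \ref{key}]
The two statements are complementary, so we prove the first. For a non-empty connected set $W$, let $O(W)$ be the set of vertices of $N(W)$ that are mixed on an edge of $M(W)$. By \ref{mixed}, $O(W)$ is complete to $W$. We show by induction on $|O(W)|$ that if $M(W)$ is not stable, then $O(W)$ contains an antisimplicial vertex.

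Since $G$ is prime, some vertex is mixed on a big component of $M(W)$. This vertex is in neither $W$ nor $M(W)$, and so it is in $O(W)$. Hence we can choose $y\in O(W)$ with $|N(y)\cap M(W)|$ maximum.

\step{1}{If $u\in N(W)$ has a non-neighbor $p\in O(W)$, then $u\in O(W)$.}
Let $t\in W$ be adjacent to $u$. There is a path $t\dd p\dd x'\dd x$ with $x,x'\in M(W)$, and $u$ is mixed on $\{x,x'\}$ by \ref{path}. This proves (1).

\step{2}{Every edge of $M(y)$ is included in $M(W)$ or in $O(W)$.}
As $y$ is complete to $W$, (1) gives $M(y)\subseteq M(W)\cup O(W)$. Suppose that $u\in M(y)\cap O(W)$ is adjacent to $w\in M(y)\cap M(W)$. By the choice of $y$, some $w'\in M(W)$ is adjacent to $y$ and not to $u$. For $t\in W$, the set $\{w,u,t,y,w'\}$ is then a $P_5$ or a $C_5$, a contradiction. This proves (2).

\step{3}{$O(\{y\})\subseteq O(W)\setminus\{y\}$.}
Let $y'\in O(\{y\})$, so that there is a path $y\dd y'\dd p'\dd p$. By (2), no vertex of $W$ is mixed on $\{p,p'\}$. Hence $y'\notin W$. Since $y$ is complete to $W$, it also follows, by \ref{path}, that $y'$ is complete to $W$. If $p,p'\in M(W)$, then $y'\in O(W)$ by definition. Otherwise $p\in O(W)$, and $y'\in O(W)$ by (1). This proves (3).

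\bigskip

\noindent If $y$ is antisimplicial, we are done. If not, then $M(y)$ is not stable, and by (3) and induction there is an antisimplicial vertex in $O(\{y\})\subseteq O(W)$. This proves \ref{key}.
\end{proof}

It is convenient to work with $\overline{H_6}$, which we always label as follows. It consists of two disjoint edges $\{x_1,x_1'\}$ and $\{x_2,x_2'\}$, anticomplete to each other, and two more vertices $y_1,y_2$ such that $x_i$ is the only non-neighbor of $y_i$. Its simplicial vertices are $x_1,x_2$, and its antisimplicial vertices are $y_1,y_2$.

\begin{theorem}\label{assemble}
Let $G\in\PP$, and let $\{x_1,x_1'\}$ and $\{x_2,x_2'\}$ be disjoint edges, anticomplete to each other. For $i=1,2$, let $y_i$ be an antisimplicial vertex adjacent to $x_i'$ and not to $x_i$. Then these six vertices form an $\overline{H_6}$, labeled as above.
\end{theorem}

\begin{proof}
Let $\{i,j\}=\{1,2\}$. Being antisimplicial, $y_i$ has a neighbor in $\{x_j,x_j'\}$, and so it is complete to this edge by \ref{mixed}. In particular $y_1\neq y_2$. Since $y_1$ has a neighbor in the edge $\{x_1,y_2\}$, it is adjacent to $y_2$. This proves \ref{assemble}.
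\end{proof}

\begin{proof}[Proof of \ref{oneside}]
We prove both statements in the complement. Let $G\in\PP$ be prime, and let $e$ be an edge of a copy of $\overline{C_4}$ in $G$. By \ref{key}.1, some antisimplicial vertex is mixed on an edge $e_1$ of $M(e)$. Since $e\subseteq M(e_1)$, a second application gives an antisimplicial vertex mixed on an edge $e_2$ of $M(e_1)$. By \ref{assemble}, $G$ has a copy of $\overline{H_6}$ with $y_1,y_2$ antisimplicial in $G$, as required.

For the second statement, let $U=V(\overline{H_6})$, and form $J$ from $\overline{H_6}$ by adding four vertices $z,z',w,t$ with
$$N(z)=U\cup\{w\},\quad N(z')=U,\quad N(w)=\{z\},\quad N(t)=\{y_1,y_2\}.$$
The vertices $y_1,y_2,z$ are antisimplicial, so they lie in no $\overline{C_4}$, and consequently neither do $w,t,z'$. Thus $\{x_1,x_1',x_2,x_2'\}$ is the only $\overline{C_4}$ in $J$. It is complete to $\{z,z'\}$, and so it contains no simplicial vertex.

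It remains to see that $J$ is a prime member of $\PP$. No vertex is mixed on both edges of the unique $\overline{C_4}$, so $J$ is $P_5$-free. Since $w,t$ are simplicial and $\overline{H_6}$ has no induced cycle of length at least four, every such cycle in $J$ is a $C_4$ through $z$ and $z'$. The only vertex mixed on $\{z,z'\}$ is $w$, which has degree one, and so $J\in\PP$. Now suppose that $X$ is a homogeneous set. If $z,z'\in X$, then $w\in X$. So $X$ includes a pair other than $\{z,z'\}$, and every such pair, together with the vertices mixed on it, has at least two vertices in $U$. As $\overline{H_6}$ is prime, $U\subseteq X$. This forces in turn $t,z,z',w\in X$, a contradiction. This proves \ref{oneside}.
\end{proof}

\section{The Unique Obstruction}

This section is devoted to \ref{three}. We first need a test for the existence of a faithful $\overline{H_6}$.

Let $K(G)$ be the set of vertices of $G$ that have a simplicial neighbor, and let $I(G)=K(\overline{G})$ be the set of those that have an antisimplicial non-neighbor. These sets are disjoint. Indeed, suppose that $u$ has a simplicial neighbor $s$ and an antisimplicial non-neighbor $a$. Then either $\{u,a\}$ is a non-edge of $N(s)$, or $\{u,s\}$ is an edge of $M(a)$, and both are impossible.

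Call $X\subseteq V(G)$ \textit{free} if $X$ is big and connected and $C(X)$ is a (possibly empty) clique. Call $X$ \textit{antifree} if it is free in $\overline{G}$. Note that a connected superset of a free set is free.

In the next result, the second condition is suggested by the proof of \ref{weak} in \cite{CM}, and the maximal choice in the proof follows \cite[Theorem 2.3]{six}.

\begin{theorem}\label{test}
For a prime graph $G\in\PP$, the following are equivalent:
\begin{enumerate}
\item $G$ has a faithful copy of $\overline{H_6}$.
\item $K(G)$ is not a clique.
\item There are two disjoint free sets that are anticomplete to each other.
\end{enumerate}
\end{theorem}

\begin{proof}
In a faithful $\overline{H_6}$, the non-adjacent vertices $x_1',x_2'$ belong to $K(G)$, so the first condition implies the second. Next, let $c_1,c_2$ be distinct and non-adjacent, and let $s_i$ be a simplicial neighbor of $c_i$. Since $N(s_1)$ and $N(s_2)$ are cliques, $s_1$ is non-adjacent to $c_2$, and $s_2$ to $c_1$, and therefore $s_1,s_2$ are distinct and non-adjacent. The sets $\{s_1,c_1\}$ and $\{s_2,c_2\}$ are free, so the second condition implies the third.

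Now let $W_1,W_2$ be as in the third condition, with $W_1\cup W_2$ maximal.

\step{1}{$N(W_1)$ is a clique.}
By maximality, $N(W_1)=N(W_2)$. Suppose that $\{u,y\}$ is a non-edge of this set. By \ref{mixed} and symmetry, we may assume that $u$ is complete to $W_2$. As $W_2$ is free, $y$ is mixed on $W_2$. By \ref{mixed}, $y$ is mixed on an edge $e$ of $W_2$ and is complete to $W_1$. Since $u$ has a neighbor in $W_1$, \ref{path} shows that $u$ is mixed on $e$, a contradiction. This proves (1).

\step{2}{Let $W$ be a non-empty connected set such that $N(W)$ is a clique and $M(W)$ is not stable. Then there are an edge $\{x,x'\}$ of $M(W)$ with $x$ simplicial, and an antisimplicial vertex $y$ adjacent to $x'$ and not to $x$.}
By \ref{key}.1, there are $x,x'$ and $y\in C(W)$ with all these properties, except that $x$ may fail to be simplicial. In that case \ref{key}.2, applied to $\{x\}$, gives a non-edge $\{z,z'\}$ of $N(x)$ and a simplicial vertex $w\in M(x)$ adjacent to $z$ and not to $z'$. As $y$ is antisimplicial, it is complete to $N(x)$, and so $\{x,z,y,z'\}$ is a $C_4$. This cycle is disjoint from $W$. Since $G$ is $\overline{P_5}$-free, $w$ is a non-neighbor of $y$, and no vertex of $W$ is mixed on $\{z,z'\}$. Because $N(W)$ is a clique, it follows that $z\in M(W)$. Also $w\in M(W)$, since $y$ is adjacent to all other vertices of $W\cup N(W)$. So we may replace $x,x'$ by $w,z$. This proves (2).

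\bigskip

\noindent Apply (2) to $W_1$ to obtain $x_1,x_1',y_1$, and let $X$ be the component of $M(W_1)$ containing $x_1$. Then $N(X)\subseteq N(W_1)$ and $W_1\subseteq M(X)$, so (2) applies to $X$ and yields $x_2,x_2',y_2$. By \ref{assemble}, the six vertices form a faithful $\overline{H_6}$. This proves \ref{test}.
\end{proof}

We can now prove \ref{three}, in the following form:

\begin{theorem}\label{three2}
Let $G\in\PP$ be prime and not split, with no faithful copy of $H_6$ or $\overline{H_6}$. Then $G$ has a faithful copy of $F_{12}$.
\end{theorem}

\begin{proof}
By \ref{test}, applied to $G$ and to $\overline{G}$, the set $K=K(G)$ is a clique and $I=I(G)$ is stable. Define two families of sets:
\begin{itemize}
\item $X\in\XX$ if $X$ meets $I$ and is a big component of $M(c)$ for some $c\in K$, and
\item $Z\in\ZZ$ if $Z$ meets $K$ and is a big anticomponent of $N(d)$ for some $d\in I$.
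\end{itemize}
Taking the complement exchanges $K$ with $I$, and $\XX$ with $\ZZ$.

\step{1}{Each $X\in\XX$ is disjoint from $K$, and every vertex mixed on $X$ is in $K$. Each $Z\in\ZZ$ is disjoint from $I$, and every vertex mixed on $Z$ is in $I$.}
Let $X$ be a component of $M(c)$, where $c\in K$. Since $K$ is a clique, $X\cap K=\emptyset$. Hence a simplicial neighbor $s$ of $c$ is anticomplete to $X$. If $u$ is mixed on $X$, then $u$ is adjacent to $c$, and there is a path $c\dd u\dd p'\dd p$ with $p,p'\in X$. By \ref{path}, $s$ is adjacent to $u$, and so $u\in K$. The second statement is complementary. This proves (1).

\step{2}{If $X\in\XX$ and $Z\in\ZZ$, then $X\cap Z=\emptyset$, and $X$ is complete or anticomplete to $Z$.}
Let $X$ be a component of $M(c)$ and $Z$ an anticomponent of $N(d)$, where $c\in K$ and $d\in I$. Suppose that $X$ meets $Z$. Taking the complement if necessary, we may assume that $c$ is adjacent to $d$, and so $d\notin X$. Then $d$ has a neighbor in $X\cap Z$ and a non-neighbor in $X\cap I$. By (1), $d\in K$, which is impossible as $K\cap I=\emptyset$. Thus $X\cap Z=\emptyset$.

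Suppose that $X$ is neither complete nor anticomplete to $Z$. Then a vertex of one of these sets is mixed on the other. By the same symmetry (we no longer assume that $c,d$ are adjacent), we may assume that some $u\in Z$ is mixed on $X$. Then $u\in K$, and there is a path $c\dd u\dd p'\dd p$ with $p,p'\in X$. Let $u'\in Z$ be a non-neighbor of $u$. As $u'\notin K$, it is not mixed on $X$. If $u'$ is complete to $X$, then it is adjacent to $c$, contrary to \ref{path}. So $u'$ is anticomplete to $X$. Now $p,p'$ lie outside the anticomponent $Z$ of $N(d)$ and have a non-neighbor in it, and so $p,p'\in M(d)$. But then $p\dd p'\dd u\dd d\dd u'$ is a $P_5$. This proves (2).

\step{3}{Both $\XX$ and $\ZZ$ are non-empty. Every member of $\XX$ is complete to a member of $\ZZ$, and every member of $\ZZ$ is anticomplete to a member of $\XX$.}
If $d\in I$ is not simplicial, then by \ref{key}.2 some non-edge of $N(d)$ meets $K$, and so $d$ is complete to a member of $\ZZ$. Now let $X\in\XX$ and $d\in X\cap I$. Since $d$ has a neighbor in $X$ and $X\cap K=\emptyset$, the vertex $d$ is not simplicial. So $d$, and by (2) all of $X$, is complete to a member of $\ZZ$. The last assertion is complementary.

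It remains to show that one of the two families is non-empty. By \ref{split} and symmetry, we may assume that $G$ contains $\overline{C_4}$. By \ref{oneside}, applied to $\overline{G}$, there is a copy of $\overline{H_6}$ in $G$ with $y_1,y_2$ antisimplicial, and hence with $x_1,x_2\in I$. This copy is not faithful, so one of $x_1,x_2$ is not simplicial, and therefore $\ZZ\neq\emptyset$. This proves (3).

\step{4}{There are pairwise disjoint sets $X_1,X_2\in\XX$ and $Z_1,Z_2\in\ZZ$ such that in the sequence $X_1,Z_1,Z_2,X_2$, consecutive sets are complete to each other, and the other pairs are anticomplete.}
Choose $X_1\in\XX$ complete to as few members of $\ZZ$ as possible. By (3), there are $Z_1\in\ZZ$ complete to $X_1$, and $X_2\in\XX$ anticomplete to $Z_1$. By the choice of $X_1$, some $Z_2\in\ZZ$ is complete to $X_2$ and not to $X_1$. By (2), $Z_2$ is anticomplete to $X_1$. These relations and (2) show that the four sets are disjoint. By (1), no vertex of either of $X_1,X_2$ is mixed on the other. Both meet the stable set $I$, so they are anticomplete to each other. In the same way, $Z_1$ is complete to $Z_2$. This proves (4).

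\bigskip

\noindent For $i=1,2$, choose $x_i\in X_i\cap I$, a neighbor $x_i'\in X_i$ of $x_i$, and an antisimplicial non-neighbor $y_i$ of $x_i$. Choose also $z_i\in Z_i\cap K$, a non-neighbor $z_i'\in Z_i$ of $z_i$, and a simplicial neighbor $w_i$ of $z_i$. We check that these vertices form an $F_{12}$.

By (4), adjacency among the eight vertices $x_i,x_i',z_i,z_i'$ is as required. Each of them is complete to $Z_1$ or $Z_2$ and anticomplete to $X_1$ or $X_2$. So none of them is simplicial or antisimplicial, and they all differ from $y_1,y_2,w_1,w_2$. The vertices $x_i',z_i,z_i'$ are not in $I$, so they are complete to $\{y_1,y_2\}$. The vertices $x_i,x_i',z_i'$ are not in $K$, so they are anticomplete to $\{w_1,w_2\}$. In particular $\{y_1,y_2\}\cap\{w_1,w_2\}=\emptyset$.

Let $\{i,j\}=\{1,2\}$. By \ref{path}, applied to $z_j\dd y_i\dd x_i'\dd x_i$, both $x_j$ and $w_j$ are adjacent to $y_i$. Since neither $\{x_i,z_i,y_i,z_i',w_i\}$ nor $\{z_j',z_i,z_j,z_i',w_i\}$ is a $\overline{P_5}$, the vertex $w_i$ is non-adjacent to $y_i$ and to $z_j$. It follows that $y_1\neq y_2$ and $w_1\neq w_2$. Finally, $y_1$ is adjacent to $y_2$ because $\{x_1,y_2\}$ is not an edge of $M(y_1)$, and $w_1$ is non-adjacent to $w_2$ because $\{z_1,w_2\}$ is not a non-edge of $N(w_1)$. So we have a copy of $F_{12}$, and it is faithful by the choice of $y_1,y_2,w_1,w_2$. This proves \ref{three2}.
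\end{proof}

\section{Locked Partitions}

Here we prove \ref{exact}. Observe that a partition $(L,R)$ is locked if and only if no component of $L$ is free and no anticomponent of $R$ is antifree. In that case $(R,L)$ is a locked partition of $\overline{G}$. We first show that the two outcomes of \ref{exact} exclude each other.

\begin{theorem}\label{exclusive}
If $G\in\PP$ has a locked partition $(L,R)$, then $G$ has no faithful copy of $H_6$ or $\overline{H_6}$.
\end{theorem}

\begin{proof}
By symmetry, suppose that $G$ has a faithful copy of $\overline{H_6}$. Then $G$ is not split, so $L$ has a big component or $R$ has a big anticomponent. As the partition is locked, $R$ has a big anticomponent $Z$ in either case. Some edge of $L$ is anticomplete to $Z$, and the component of $L$ including this edge is complete to a non-edge of $R$, which must be disjoint from $Z$. Thus $R$ has at least two big anticomponents.

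Consequently no vertex of $R$ is simplicial, and neither is any vertex in a big component of $L$. So $\{x_1\}$ and $\{x_2\}$ are components of $L$, and the non-adjacent vertices $x_1',x_2'$ lie in one anticomponent $Z_1$ of $R$. Let $Z_2$ be another big anticomponent of $R$. Each $x_i$ is mixed on $Z_1$, and so by \ref{mixed} it is not mixed on $Z_2$. Being simplicial, it is anticomplete to $Z_2$. But then $x_1\dd x_1'\dd z\dd x_2'\dd x_2$ is a $P_5$ for every $z\in Z_2$. This proves \ref{exclusive}.
\end{proof}

To construct a locked partition we use the following result \cite[Lemma 2.2]{six}, which is trivial when $B$ is empty:

\begin{theorem}\label{dominate}
Let $G\in\PP$, and let $A,B\subseteq V(G)$ be disjoint, with $A$ non-empty and connected and $B\subseteq N(A)$. If some vertex outside $A\cup B$ is anticomplete to $A$ and complete to $B$, then some vertex of $A$ is complete to $B$.
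\end{theorem}

A set $Y$ \textit{separates} two vertices if they lie in different components of $V(G)\setminus Y$. A component $W$ of $V(G)\setminus Y$ is \textit{full} if $N(W)=Y$, and $Y$ is a \textit{minimal separator} if there are at least two full components. A set that is inclusion-wise minimal subject to separating two given vertices is a minimal separator.

\begin{theorem}\label{separator}
Let $Y$ be a minimal separator in a graph $G\in\PP$.
\begin{enumerate}
\item Every component $W$ of $V(G)\setminus Y$ contains a vertex complete to $N(W)$.
\item Every anticomponent $Z$ of $Y$ contains a vertex $z$ with $N(z)\subseteq Z\cup C(Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W'\neq W$ be a full component, and let $B$ be the set of vertices mixed on $W$. Then $B\subseteq N(W')$, and $B$ is complete to $W'$ by \ref{mixed}. By \ref{dominate}, some vertex of $W$ is complete to $B$, and hence to $N(W)$. This proves \ref{separator}.1.

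In particular there are vertices $p,q$, in different full components, with $N(p)\cap N(q)=Y$. Let $B'$ be the set of vertices mixed on $Z$. A vertex of $B'$ is not in $Y\cup\{p,q\}$, so it is not complete to $\{p,q\}$; and by \ref{mixed} it is not mixed on $\{p,q\}$. Thus $p$ is complete to $Z$ and anticomplete to $B'$. By \ref{dominate}, applied in $\overline{G}$, some $z\in Z$ is anticomplete to $B'$. This proves \ref{separator}.2.
\end{proof}

The next proof borrows two ideas from the theory of tree-width. The free sets play the role of a bramble \cite{ST}, and step (2) is modeled on the description of potential maximal cliques by Bouchitt\'e and Todinca \cite{BT}. No result from that theory is needed.

\begin{theorem}\label{build}
Let $G\in\PP$. Suppose that no two disjoint free sets are anticomplete to each other, and no two disjoint antifree sets are complete to each other. Then $G$ has a locked partition.
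\end{theorem}

\begin{proof}
Call a set \textit{tame} if it includes no antifree set. A set that is not tame has an antifree anticomponent. Choose $L\subseteq V(G)$ maximal such that for every component $W$ of $L$:
\begin{itemize}
\item $W$ is not free,
\item $N(W)$ is tame, and
\item some vertex $t_W\in W$ is complete to $N(W)$.
\end{itemize}
This is possible, since the empty set qualifies. Let $R=V(G)\setminus L$. We must show that no anticomponent of $R$ is antifree.

\step{1}{If a minimal separator $Y\subseteq R$ separates two vertices of $R$, then $Y$ has an antifree anticomponent.}
Suppose that $Y$ is tame. Let $U$ be the union of the components of $V(G)\setminus Y$ that are not free. At most one component is free, so $U$ meets $R$. Since $L\cap Y=\emptyset$, every component of $L\cup U$ is either a component of $L$, or a component of $V(G)\setminus Y$ that is not free. Those of the second kind have the three properties above, by \ref{separator}.1 and because $Y$ is tame. So $L\cup U$ contradicts the maximality of $L$. This proves (1).

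\step{2}{Every non-edge of $R$ is included in $N(W)$ for some component $W$ of $L$.}
Suppose that this fails for a non-edge $\{u,v\}$. Then $R\setminus\{u,v\}$ separates $u$ and $v$. By (1), some minimal separator $Y\subseteq R$ has an antifree anticomponent $Z$. Over all minimal separators included in $R$, choose such $Y$ and $Z$ with $|Z|$ minimum. By \ref{separator}.2, there is $z\in Z$ with $N(z)\subseteq Z\cup C(Z)$.

If $z\in N(W)$ for a component $W$ of $L$, then $t_W$ is adjacent to $z$, and so $t_W\in C(Z)$. Then $Z\subseteq N(W)$, although $N(W)$ is tame. Hence $N(z)\subseteq R$. Let $z'\in Z$ be a non-neighbor of $z$. Some minimal separator $Y'\subseteq N(z)$ separates $z$ and $z'$, and by (1) it has an antifree anticomponent $Z'$. Being anticonnected, $Z'$ is included in $Z\setminus\{z\}$ or in $C(Z)$. The first case contradicts the choice of $Z$, and the second contradicts the hypothesis on antifree sets. This proves (2).

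\step{3}{Every big anticomponent $Z$ of $R$ is included in $N(W)$ for some component $W$ of $L$.}
Let $T$ be the stable set formed by the vertices $t_W$, and for $u\in Z$ put $T(u)=N(u)\cap T$. If $\{u,v\}$ is a non-edge of $Z$, then by (2) there is $t\in T(u)\cap T(v)$. Moreover, one of $T(u),T(v)$ includes the other, since otherwise $u\dd t\dd v$ extends at both ends to a $P_5$.

Choose $u_0\in Z$ with $|T(u_0)|$ minimum. As $u_0$ has a non-neighbor in $Z$, the set $T(u_0)$ is non-empty. So it is enough to show that $T(u_0)\subseteq T(u)$ for all $u\in Z$. Suppose not, and let $u_0,\dots,u_k$ be a shortest path in $\overline{G}[Z]$ from $u_0$ to a vertex $u_k$ with $T(u_0)\not\subseteq T(u_k)$. Take $t\in T(u_0)\setminus T(u_k)$. Then $t$ is adjacent to $u_0,\dots,u_{k-1}$. By the choice of $u_0$, there is $t'\in T(u_k)\setminus T(u_0)$. Since $t\in T(u_{k-1})\setminus T(u_k)$, we have $T(u_k)\subseteq T(u_{k-1})$, and so $t'$ is adjacent to $u_{k-1}$. Let $j$ be maximum such that $t'$ is non-adjacent to $u_j$; then $j\leq k-2$. Now $t',u_j,\dots,u_k,t$ form an induced cycle of length at least five in $\overline{G}$, so $\overline{G}$ contains $C_5$ or $P_5$, a contradiction. This proves (3).

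\bigskip

\noindent Since each $N(W)$ is tame, (3) shows that $(L,R)$ is locked. This proves \ref{build}.
\end{proof}

\begin{proof}[Proof of \ref{exact}]
By \ref{exclusive}, at most one outcome holds. If the first fails, then \ref{test}, applied to $G$ and to $\overline{G}$, gives the hypotheses of \ref{build}, and so the second holds. This proves \ref{exact}.
\end{proof}

\section{More Counterexamples}

We finish by using locked partitions to prove \ref{many}. Recall from \cite{CM} that $F_{12}$ is a prime member of $\PP$.

Let $H\in\PP$, let $u$ be a simplicial vertex of $H$, and let $u'$ be a neighbor of $u$. Form a graph $F(H,u)$ from the disjoint union of $H$ and $F_{12}\setminus\{x_1,x_1'\}$ by making $\{z_1,z_1',y_2\}$ complete to $V(H)$, and $y_1$ complete to $V(H)\setminus\{u\}$. This graph has $|V(H)|+10$ vertices. We regard $F_{12}$ as an induced subgraph of it, with $x_1=u$ and $x_1'=u'$.

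\begin{theorem}\label{construct}
If $H$ is prime, or consists of an edge and an isolated vertex, then $F(H,u)$ is a counterexample to \ref{conj}.
\end{theorem}

\begin{proof}
Let $G=F(H,u)$.

\step{1}{$G\in\PP$.}
Suppose that $Q$ is a copy of $P_5$, $\overline{P_5}$ or $C_5$ in $G$. Since $H,F_{12}\in\PP$, and every vertex of $H$ has the same neighbors outside $H$ as $u$ or $u'$, the graph $Q$ has between two and four vertices in $H$. As $Q$ is prime, one of its other vertices is mixed on them. Hence $Q$ contains $y_1$, $u$, and another vertex $h$ of $H$. If $Q$ contains $w_1$, then its fifth vertex is a neighbor of $w_1$, that is, $z_1$ or $y_2$. This vertex has degree four in $Q$, which is impossible. So $w_1\notin V(Q)$, and $u$ is the only non-neighbor of $y_1$ in $Q$. Therefore $Q$ is a $\overline{P_5}$, the two neighbors of $u$ in $Q$ are non-adjacent, and some vertex of $Q$ is mixed on them. But $\{z_1,z_1'\}$ is the only non-edge of $N(u)$, and only $w_1$ is mixed on it. This proves (1).

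\step{2}{$G$ is prime.}
Suppose that $X$ is a homogeneous set. Every vertex outside $F_{12}$ is mixed on $\{z_1,z_2\}$, so $X$ does not include $V(F_{12})$. As $F_{12}$ is prime, $X$ has at most one vertex in it. If $H$ is prime, then, since $X$ does not contain both $u$ and $u'$, it also has at most one vertex in $H$. So for either kind of $H$ we have $X=\{h,f\}$, with $h\in V(H)\setminus\{u,u'\}$ and $f\in V(F_{12})$.

If $H$ is prime, then $f\notin V(H)$, and $h$ has both a neighbor and a non-neighbor in $H$. So $f$ is mixed on $V(H)$, that is, $f=y_1$; but then $z_2$ is mixed on $X$. In the other case $N(h)=\{z_1,z_1',y_1,y_2\}$, and $w_1$ is the only vertex of $F_{12}$ whose neighbors in $F_{12}$ all lie in this set. So $f=w_1$; but then $y_1$ is mixed on $X$. This proves (2).

\bigskip

\noindent Let $R=\{y_1,y_2,z_1,z_1',z_2,z_2'\}$ and $L=V(G)\setminus R$. The big anticomponents of $R$ are $\{z_1,z_1'\}$ and $\{z_2,z_2'\}$. They are anticomplete to the edges $\{x_2,x_2'\}$ and $\{u,u'\}$, respectively, and every big component of $L$ is complete to one of them. So $(L,R)$ is locked, and by \ref{exclusive} there is no faithful copy of $H_6$ or $\overline{H_6}$ in $G$. Since $G$ contains $C_4$, it is not split. This proves \ref{construct}.
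\end{proof}

\begin{proof}[Proof of \ref{many}]
By \ref{three}, every counterexample contains $F_{12}$, so $F_{12}$ is the only one with at most twelve vertices. A prime graph $H\in\PP$ has no isolated vertex, and by \ref{key}.2 it has a simplicial vertex. So by \ref{construct}, $H$ is an induced subgraph of a counterexample with $|V(H)|+10$ vertices. Prime members of $\PP$ exist with any number $m\geq4$ of vertices: take a clique of size $\lceil m/2\rceil$, and attach a vertex of degree one to each of $\lfloor m/2\rfloor$ of its vertices. This covers all $n\geq14$, and the three-vertex graph in \ref{construct} covers $n=13$. This proves \ref{many}.
\end{proof}

\end{document}
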